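\documentclass[11pt]{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hPhi}{\widehat{\Phi}}

\title{\sc A purely order-theoretic characterization\\ of C*-algebras and JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a complete real or complex unital operator system $E$ is completely order isomorphic to a C*-algebra if and only if, for infinitely many $n$, the open cone of $M_n(E)$ is anti-isomorphic to itself as a partially ordered set. This removes the homogeneity hypothesis from a theorem of Tiersma. It follows from a result that answers a question of Roelands and Tiersma: a complete order unit space whose open cone admits an order-anti-automorphism is a JB-algebra. We also determine the JB-algebras on which all such maps are homogeneous, and we settle the open case of real $3\times3$ matrices, where the Albert algebra is the only obstruction.
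\end{abstract}

\section{Introduction}

The problem of recognizing operator algebras from their order has a long history, which includes the work of Connes on self-dual cones \cite{Connes} and of Alfsen and Shultz on state spaces \cite{AS03}. A recent contribution is due to Tiersma \cite[Thm.~1.1]{Tie}. He showed that a complete unital operator system $E$ is unitally completely order isomorphic to a C*-algebra precisely when infinitely many of the open cones $M_n(E)_+^\circ$ carry a \emph{gauge-reversing bijection}. This is a bijection $\Phi$ with the two properties
\[
x\le y\iff \Phi(y)\le\Phi(x),\qquad\qquad \Phi(\lambda x)=\lambda^{-1}\Phi(x)\quad(\lambda>0).
\]
A bijection with the first property is an \emph{order-anti-isomorphism}, or an \emph{order-anti-automorphism} if it is a self-map. The second property, \emph{homogeneity of degree $-1$}, ties $\Phi$ to the linear structure. Our main result is that it can be dropped.

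\begin{theorem}\label{main}
Let $E$ be a complete unital operator system over $\K\in\{\R,\C\}$. Let $m\ge2$ if $\K=\C$ and $m\ge4$ if $\K=\R$.
\begin{enumerate}
\item[(1)] $E$ is unitally completely order isomorphic to a unital C*-algebra over $\K$ if and only if $M_n(E)_+^\circ$ admits an order-anti-automorphism for infinitely many $n$.
\item[(2)] $E$ is unitally $m$-order isomorphic to a unital C*-algebra over $\K$ if and only if $M_m(E)_+^\circ$ admits an order-anti-automorphism.
\item[(3)] For $n\ge 2$, every order-anti-automorphism of $M_n(E)_+^\circ$ is homogeneous of degree $-1$.
\end{enumerate}
\end{theorem}

The real case with $m=3$ was left open in \cite[Ex.~4.3]{Tie}, even for gauge-reversing bijections. Example~\ref{oct} shows that (2) fails there, so the bound $m\ge4$ is optimal. Proposition~\ref{three} says exactly when it fails.

As in \cite{Tie}, the route to C*-algebras passes through JB-algebras. Walsh \cite{Wal18} proved that a finite-dimensional order unit space whose open cone has a gauge-reversing bijection is a JB-algebra. This was extended to strictly convex cones in \cite{LRvI}, to reflexive spaces in \cite{LRW}, and to all complete order unit spaces by Roelands and Tiersma \cite{RT}. In finite dimensions Walsh later removed the homogeneity hypothesis \cite{Wal20}. The introduction of \cite{RT} asks whether this is possible in infinite dimensions. We show that it is.

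\begin{theorem}\label{mainJB}
Let $V$ and $W$ be complete order unit spaces. There is an order-anti-isomorphism $V_+^\circ\to W_+^\circ$ if and only if $V$ and $W$ admit compatible JB-algebra structures and these JB-algebras are isomorphic. In particular, $V$ admits a compatible JB-algebra structure if and only if $V_+^\circ$ admits an order-anti-automorphism.
\end{theorem}

Composing with inversion, we see that the partially ordered set of positive invertible elements determines a unital JB-algebra up to isomorphism. The maps themselves can be irregular. Take decreasing homeomorphisms $\beta_n$ of $(0,\infty)$ that agree with $1/t$ outside $[1,2]$ and are not equicontinuous. Then $(x_n)\mapsto(\beta_n(x_n))$ is a discontinuous order-anti-automorphism of the open cone of $\ell^\infty$. Associative ideals are the only source of such behaviour.

\begin{theorem}\label{auto}
For a unital JB-algebra $A$ the following are equivalent.
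\begin{enumerate}
\item[(a)] $A$ has no nonzero closed associative ideal.
\item[(b)] Every order-anti-isomorphism from $A_+^\circ$ onto the open cone of a complete order unit space is homogeneous of degree $-1$.
\item[(c)] Every order isomorphism from $A_+^\circ$ onto the open cone of a complete order unit space is the restriction of a linear map.
\end{enumerate}
\end{theorem}

Linearity theorems like (c) are known for cones of von Neumann algebras \cite{Mori}, atomic JBW-algebras \cite{vIR} and AW*-algebras \cite{ElK}. Order isomorphisms defined on the whole space are studied in \cite{ElK} for C*-algebras and in \cite{WalIso} for complete order unit spaces.

We outline the proof of Theorem~\ref{mainJB}. Let $\Phi\colon V_+^\circ\to W_+^\circ$ be an order-anti-isomorphism. For each pure state $\psi$ of $W$ we find a semicontinuous affine function $p$, spanning an extreme ray, such that $\psi(\Phi x)$ is essentially a decreasing function $\beta$ of $\max\{t: tp\le x\}$. Unless $\psi$ is of a special kind, which we call central, $\beta$ satisfies functional equations that force $\beta(t)=c/t$. We then redefine $\Phi$ at the central pure states, and use a lattice argument to show that the new map still takes values in $W$. It is gauge-reversing, so \cite{RT} applies.

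Several ideas are borrowed. Extending $\Phi$ to semicontinuous affine functions, and matching pure states with extreme rays, is the method of \cite{RT}. There $\Phi$ is an isometry for Thompson's metric. Here it may be discontinuous, so we work with order filters. The study of half-lines parallel to extreme rays goes back to Noll and Sch\"affer \cite{NS}, and is also used in \cite{Wal20, LvGvI}. Step~3 in the proof of Theorem~\ref{homog} is the classical argument for homogeneous means \cite[Thm.~84]{HLP}. The operation in Lemma~\ref{min} imitates the parallel sum of \cite{AD}.

\section{Preliminaries}

This section states the results we import and collects some facts on affine functions.

\subsection{Order unit spaces, JB-algebras and operator systems}

An order unit space $(V,V_+,v)$ is a nonzero ordered real vector space with an Archimedean order unit $v$. It is \emph{complete} if it is complete in the order unit norm. Its \emph{open cone} is the interior $V_+^\circ$ of $V_+$. A \emph{compatible JB-algebra structure} on $V$ is one with identity $v$ and cone of squares $V_+$.

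In a unital JB-algebra, inversion is a gauge-reversing bijection of the open cone. The operators $U_ax=2a\circ(a\circ x)-a^2\circ x$ are positive, and they are order automorphisms when $a$ is invertible. A unital linear order isomorphism between JB-algebras is a Jordan isomorphism. See \cite[Ch.~1 and Thm.~2.80]{AS03} for these facts.

\begin{theorem}\label{RT}
Let $V$ and $W$ be complete order unit spaces.
\begin{enumerate}
\item[(1)] \cite[Thm.~1.1]{RT} $V$ has a compatible JB-algebra structure if and only if there is a gauge-reversing bijection $V_+^\circ\to V_+^\circ$.
\item[(2)] \cite[Thm.~1.4]{RT} If there is a gauge-reversing bijection $V_+^\circ\to W_+^\circ$, then $V$ and $W$ are linearly order isomorphic.
\item[(3)] \cite[Thm.~B]{Sch} An order isomorphism $V_+^\circ\to W_+^\circ$ that is homogeneous of degree $1$ extends to a linear map.
\end{enumerate}
\end{theorem}

A \emph{unital operator system} over $\K$ is a $*$-vector space $E$ with a distinguished element $e$ and cones $M_n(E)_+\subset M_n(E)_{sa}$. One requires that $a^*M_n(E)_+a\subset M_k(E)_+$ for $a\in M_{n,k}(\K)$, and that $I_n=e\otimes I_n$ be an Archimedean order unit. If $E$ is complete, then each $M_n(E)_{sa}$ is a complete order unit space, and $M_n(E)_+^\circ$ denotes its open cone. A self-adjoint linear map $\theta$ is an \emph{$m$-order isomorphism} if its entrywise extension $\theta_m$ is an order isomorphism.

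\begin{theorem}[Tiersma]\label{Tie}
Let $E$ be a complete unital operator system over $\K$, and let $m$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(1)] \cite[Thm.~3.2]{Tie} Suppose $M_n(E)_{sa}$ has a compatible JB-algebra structure. Then $M_n(\K)_{sa}$ is a unital Jordan subalgebra, and $U_ax=axa$ for $a\in M_n(\K)_{sa}$ and $x\in M_n(E)_{sa}$.
\item[(2)] \cite[Thm.~1.2]{Tie} $E$ is unitally $m$-order isomorphic (resp.\ completely order isomorphic) to a unital C*-algebra if and only if $M_n(E)_{sa}$ has a compatible JB-algebra structure for $n=m$ (resp.\ for infinitely many $n$).
\end{enumerate}
\end{theorem}

\subsection{Filters, ideals and semicontinuous functions}

Let $V$ be a complete order unit space with state space $K$. We identify $V$ with the space of continuous affine functions on $K$ \cite[Thm.~II.1.8]{Alf}. Inequalities, infima and suprema of functions are pointwise, and $f<g$ means strict inequality at every point. Thus the open cone is $C=\{x\in V:x>0\}$. The order and the norm of $V$ are determined by the pure states.

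A \emph{filter} of $C$ is a nonempty, downward directed upper set. An \emph{ideal} of $C$ is a nonempty, upward directed lower set. Let $\U(K)$ be the cone of upper semicontinuous affine functions $K\to[0,\infty)$. For $g\in\U(K)$ put
\[
F(g)=\{x\in C: x>g\}.
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For $g\in\U(K)$, the set $F(g)$ is a filter with infimum $g$.
\item[(b)] If $F$ is a filter, then $\inf F\in\U(K)$ and $F(\inf F)\subset F$.
\item[(c)] If $I$ is an ideal, then $\sup I\colon K\to(0,\infty]$ is lower semicontinuous and affine. If $g\in\U(K)$ and $g<\sup I$, then $g<x$ for some $x\in I$.
\item[(d)] Let $g\in\U(K)$, and let $h$ be either an element of $\U(K)$ or the supremum of an ideal. If $g\le h$ at all pure states, then $g\le h$.
\item[(e)] If $\phi$ is a pure state and $s>0$, then $\{x\in C:\phi(x)<s\}$ is an ideal. Its supremum is $\infty$ at every state other than $\phi$.
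\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \cite[Cor.~I.1.4]{Alf}. Parts (b) and (c) follow from directedness and the compactness of $K$. For (d), apply Bauer's maximum principle to $g-h$ if $h$ is the supremum of an ideal, and to $g-x$ for each $x\in F(h)$ if $h\in\U(K)$.

For (e), the continuous convex function $\max(x_1,x_2)$ agrees with its upper envelope at the extreme point $\phi$ \cite[Prop.~I.4.1]{Alf}. This gives directedness. A state that is bounded on the ideal is dominated by a multiple of $\phi$, so it equals $\phi$.
\end{proof}

For $p,g\in\U(K)$ with $p\ne0$ we define
\begin{equation}\label{mp}
m_p(g)=\max\{t\ge0: tp\le g\}=\inf\{g(\phi)/p(\phi):\phi\text{ pure},\ p(\phi)>0\}.
\end{equation}
The second equality holds by Lemma~\ref{basic}(d). The function $m_p$ is monotone, concave and homogeneous of degree $1$. It commutes with infima of decreasing nets, and $m_p(g+tp)=m_p(g)+t$ for $t\ge0$.

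If $x\in F(g)$, then $x-g$ has a positive minimum, so $m_p(x)>m_p(g)$. It follows that
\[
F(tp)=\{x\in C:m_p(x)>t\}\qquad(t\ge0).
\]
We call $p\neq0$ an \emph{atom} if every $g\in\U(K)$ with $g\le p$ is a multiple of $p$.

\begin{lemma}\label{segment}
Let $f_0\le f\le f_1$ be real-valued functions on a set, and put $f_\lambda=(1-\lambda)f_0+\lambda f_1$. If $f$ is comparable with $f_\lambda$ for every $\lambda\in(0,1)$, then $f=f_\lambda$ for some $\lambda\in[0,1]$.
\end{lemma}
\begin{proof}
The sets $\{\lambda:f_\lambda\le f\}$ and $\{\lambda:f_\lambda\ge f\}$ are closed and nonempty, and they cover $[0,1]$. Hence they meet.
\end{proof}

\section{Order-anti-isomorphisms at a pure state}\label{sec3}

In this section and the next, $(V,V_+,v)$ and $(W,W_+,w)$ are complete order unit spaces with state spaces $K$ and $L$ and open cones $C$ and $D$. We fix an order-anti-isomorphism $\Phi\colon C\to D$. It maps the filters of $C$ bijectively onto the ideals of $D$, preserving inclusion. For $g\in\U(K)$ we set
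\[
\hPhi(g)=\sup\Phi(F(g))\colon L\to(0,\infty].
\]
The goal of this section is Theorem~\ref{homog}.

\begin{proposition}\label{coord}
For each pure state $\psi$ of $W$ there are an atom $p=p_\psi\in\U(K)$ and a nonincreasing right-continuous function $\beta=\beta_\psi\colon[0,\infty)\to(0,\infty]$ with the following properties.
\begin{enumerate}
\item[(1)] $\beta(0)=\infty$, $\beta(t)<\infty$ for $t>0$, and $\beta(t)\to0$ as $t\to\infty$.
\item[(2)] For $x,x'\in C$, if $m_p(x)<m_p(x')$, then $\psi(\Phi x)\ge\psi(\Phi x')$.
\item[(3)] For $x\in C$, we have $\psi(\Phi x)\le\beta(t)$ if $m_p(x)>t$, and $\psi(\Phi x)\ge\beta(t)$ if $m_p(x)\le t$.
\item[(4)] $\hPhi(g)(\psi)=\beta(m_p(g))$ for all $g\in\U(K)$.
\item[(5)] $m_{p_{\psi'}}(p_\psi)=0$ for every pure state $\psi'\ne\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $s>0$ consider the ideal $I_s=\{y\in D:\psi(y)<s\}$, the filter $F_s=\Phi^{-1}(I_s)$, and $g_s=\inf F_s$. Since $F_s\ne C=F(0)$, Lemma~\ref{basic}(b) gives $g_s\ne0$.

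Let $I$ be an ideal that contains some $I_r$. Then $\sup I=\infty$ off $\psi$. If $I\not\subset I_s$, then $(\sup I)(\psi)\ge s$, and so $I_s\subset I$ by Lemma~\ref{basic}(c). Hence every filter that contains some $F_r$ is comparable with every $F_s$. If $g\in\U(K)$, $g\le g_r$ and $0<\lambda<1$, then $F(\lambda g)\supset F_r$. Taking infima, we conclude:
\begin{equation}\label{comp}
\text{if $g\in\U(K)$, $g\le g_r$ and $0<\lambda<1$, then $\lambda g$ is comparable with every $g_s$.}
\end{equation}

For $r<s$ we have $0\le g_s\le g_r$. By \eqref{comp} and Lemma~\ref{segment}, $g_s$ is a multiple of $g_r$. So $g_s=\alpha(s)p$, where $p=g_1$ and $\alpha(s)>0$. The function $\alpha$ is unbounded, because no element of $C$ lies in every $F_s$.

Let $g\in\U(K)$ with $0\ne g\le p$. As $\alpha$ is unbounded, \eqref{comp} shows that $\lambda g$ is comparable with $p$ for every $\lambda>0$. For large $\lambda$ this forces $0\le p\le\lambda g$, so $p$ is a multiple of $g$ by Lemma~\ref{segment}. Thus $p$ is an atom.

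Suppose $\psi(\Phi x)<\psi(\Phi x')=:s$. Then $x\in F_s$, so $m_p(x)\ge\alpha(s)$. Also $x'\notin F_s$, so $x'\notin F(\alpha(s)p)$, which means $m_p(x')\le\alpha(s)$. This proves (2).

Define $\beta(t)=\sup\{\psi(\Phi z):z\in C,\ m_p(z)>t\}$. This function is nonincreasing and right-continuous, and (3) follows from (2). Part (1) follows from (3), since $m_p$ and $\psi\circ\Phi$ both map $C$ onto $(0,\infty)$.

For $x\in F(g)$, part (3) gives $\beta(m_p(x))\le\psi(\Phi x)\le\beta(m_p(g))$. As $x$ decreases through $F(g)$, the number $m_p(x)$ decreases to $m_p(g)$. Now (4) follows from right-continuity.

Finally, (3) shows that $\Phi(F(p))\supset I_{\beta(1)}$. Hence $\hPhi(p)(\psi')=\infty$ for $\psi'\ne\psi$, and (5) follows from (1) and (4) applied to $\psi'$.
\end{proof}

We are free to multiply $p_\psi$ by a positive constant, which only rescales the argument of $\beta_\psi$. Applying the proposition to $\Phi^{-1}$ gives, for each pure state $\phi$ of $V$, an atom $q_\phi\in\U(L)$ and a function that we denote by $\gamma_\phi$.

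\begin{definition}
Pure states $\phi$ of $V$ and $\psi$ of $W$ are \emph{neighbours} if
\[
\inf_{x\in C}\ \max\{\phi(x),\psi(\Phi x)\}>0.
\]
A pure state of $V$ or $W$ is \emph{central} if it has exactly one neighbour.
\end{definition}

\begin{lemma}\label{nbr}
The states $\phi$ and $\psi$ are neighbours if and only if $p_\psi(\phi)>0$, and if and only if $q_\phi(\psi)>0$. Every pure state has a neighbour. Two neighbours are either both central or both noncentral.
\end{lemma}
\begin{proof}
Write $p=p_\psi$. Suppose $p(\phi)=0$. For each $t$ the filter $F(tp)$ contains elements $x$ with $\phi(x)$ arbitrarily small, and these satisfy $\psi(\Phi x)\le\beta_\psi(t)$. So the infimum is $0$. Suppose instead $p(\phi)>0$. Every $x\in C$ satisfies $\phi(x)>p(\phi)$ or $\psi(\Phi x)\ge\beta_\psi(1)$, according as $m_p(x)>1$ or not. So the infimum is positive. The definition is symmetric in $\Phi$ and $\Phi^{-1}$, which gives the statement about $q_\phi$.

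Neighbours exist because a nonzero element of $\U(K)$ or $\U(L)$ is positive at some pure state. Let $\phi$ be the only neighbour of $\psi$, and let $\psi'$ be a neighbour of $\phi$. Then $m_{p_\psi}(p_{\psi'})>0$ by \eqref{mp}, so $\psi'=\psi$ by Proposition~\ref{coord}(5). Thus $\phi$ is central. The converse follows by symmetry.
\end{proof}

The next lemma says that $\hPhi$ maps half-lines in the direction of an atom into lines.

\begin{lemma}\label{line}
Let $\psi,\psi'$ be pure states of $W$, with atoms $p,p'$ and functions $\beta,\beta'$. Let $g\in\U(K)$ satisfy $m_{p'}(g+tp)>0$ for all $t>0$. Then there are $A,B\in\R$ such that
\[
\beta'\bigl(m_{p'}(g+tp)\bigr)=A+B\,\beta\bigl(m_p(g)+t\bigr)\qquad\text{for all }t>0.
\]
\end{lemma}
\begin{proof}
Fix $x\in C$ and $T>0$. For $0\le t\le T$ put $G_t=F(x+tp)$ and $h_t=\hPhi(x+tp)$. Then $h_T\le h_t\le h_0\le\Phi x$.

We claim that every filter $G$ with $G_T\subset G\subset G_0$ is comparable with every $G_t$. The function $\inf G-x$ lies in $\U(K)$ and is at most $Tp$. Since $p$ is an atom, $\inf G=x+t'p$ for some $t'$. If $t\ge t'$, then $G_t\subset G$ by Lemma~\ref{basic}(b). If $t<t'$ and $z\in G$, then $z-x>0$ and $z-x\ge t'p$, so $z-x>tp$. Thus $G\subset G_t$, which proves the claim.

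For $0<\lambda<1$, the lower set generated in $D$ by $(1-\lambda)\Phi(G_T)+\lambda\Phi(G_0)$ is an ideal. It lies between $\Phi(G_T)$ and $\Phi(G_0)$, and its supremum is $(1-\lambda)h_T+\lambda h_0$. By the claim, this supremum is comparable with each $h_t$. Lemma~\ref{segment} shows that every $h_t$ lies on the segment from $h_T$ to $h_0$.

Evaluate at $\psi$ and $\psi'$ using Proposition~\ref{coord}(4). As $T$ is arbitrary, the points
\[
P_x(t)=\bigl(\beta(m_p(x+tp)),\ \beta'(m_{p'}(x+tp))\bigr)\in\R^2,\qquad t>0,
\]
are collinear. Let $x$ decrease through $F(g)$. By right-continuity, $P_x(t)$ converges to the point $P_g(t)\in\R^2$ given by the same formula. So the points $P_g(t)$ are collinear. Their first coordinate is not constant, and the lemma follows.
\end{proof}

\begin{lemma}\label{third}
Let $\psi_1\ne\psi_2$ be pure states of $W$ with a common neighbour. Then there is a pure state $\psi_3\notin\{\psi_1,\psi_2\}$ with $m_{p_3}(p_1+p_2)>0$, where $p_i=p_{\psi_i}$.
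\end{lemma}
\begin{proof}
Let $\phi$ be the common neighbour, and write $q=q_\phi$, $\gamma=\gamma_\phi$ and $\beta_i=\beta_{\psi_i}$. Rescaling $p_1$ and $p_2$ does not affect the conclusion, so assume $p_1(\phi)=p_2(\phi)=1$. For $s>0$ put
\[
\nu(s)=\min_{i=1,2}\beta_i(s)/q(\psi_i)\in(0,\infty).
\]

Suppose that there is no such $\psi_3$. By Proposition~\ref{coord}(4) and (5), the function $h=\hPhi(sp_1+sp_2)$ equals $\beta_i(s)$ at $\psi_i$ and $\infty$ at all other pure states. So $\nu(s)q\le h$ by Lemma~\ref{basic}(d). For $0<r<\nu(s)$ we get $rq<h$. Lemma~\ref{basic}(c) then provides $x\in F(sp_1+sp_2)$ with $m_q(\Phi x)>r$. Proposition~\ref{coord}(3) for $\Phi^{-1}$ gives $\gamma(r)\ge\phi(x)>2s$. Thus
\begin{equation}\label{nu}
\gamma(r)>2s\qquad\text{whenever }0<r<\nu(s).
\end{equation}

Now choose $i$ attaining the minimum $\nu(s)$. Each $x\in F(sp_i)$ satisfies $m_q(\Phi x)\le\psi_i(\Phi x)/q(\psi_i)\le\nu(s)$, and hence $\phi(x)\ge\gamma(\nu(s))$. Taking the infimum over $x$ gives $\gamma(\nu(s))\le s$.

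In particular $\gamma(\nu(2s))\le2s$, so \eqref{nu} yields $\nu(2s)\ge\nu(s)$ for all $s>0$. This is impossible, since $\nu$ is positive and tends to $0$ at infinity.
\end{proof}

\begin{theorem}\label{homog}
For every noncentral pure state $\psi$ of $W$ there is a constant $c_\psi>0$ such that
\[
\psi(\Phi x)=c_\psi/m_{p_\psi}(x)\qquad\text{for all }x\in C.
\]
In particular, $\psi\circ\Phi$ is homogeneous of degree $-1$.
\end{theorem}
\begin{proof}
Put $\psi_1=\psi$. By Lemma~\ref{nbr}, $\psi_1$ shares a neighbour with some $\psi_2\ne\psi_1$. Take $\psi_3$ from Lemma~\ref{third}, and write $p_i$ and $\beta_i$ for the data of $\psi_i$. By Proposition~\ref{coord}(3) it suffices to show that $\beta_1(t)$ is a multiple of $1/t$. For $s,t>0$ put
\[
\mu(s,t)=m_{p_3}(sp_1+tp_2),\qquad u(s,t)=\beta_3(\mu(s,t)).
\]
The function $\mu$ is positive, homogeneous of degree $1$, nondecreasing in each variable and concave. In particular it is continuous.

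\medskip\noindent\textbf{Step 1.} \emph{There are $b,c>0$ such that}
\begin{equation}\label{mean}
\beta_3(\mu(s,t))=b\,\beta_1(s)+c\,\beta_2(t)\qquad(s,t>0).
\end{equation}
Since $m_{p_1}(p_2)=0$, Lemma~\ref{line} with $g=tp_2$ gives $u(s,t)=A(t)+B(t)\beta_1(s)$. Likewise, for fixed $s$, $u(s,t)$ is an affine function of $\beta_2(t)$. Using two values of $s$ at which $\beta_1$ differs, we see that $A(t)$ and $B(t)$ are affine functions of $\beta_2(t)$. So there are constants $a,b,c,d$ with
\[
u(s,t)=a\,\beta_1(s)\beta_2(t)+b\,\beta_1(s)+c\,\beta_2(t)+d.
\]
Letting $s=t\to\infty$ gives $d=0$.

Choose $\delta>0$ with $\beta_1(\delta),\beta_2(\delta)\ge1$, and put $\kappa=u(\delta/2,\delta/2)$. Suppose $y=\Phi x$ satisfies $\psi_1(y)+\psi_2(y)=1$. Then $x>\delta p_1$ and $x>\delta p_2$ by Proposition~\ref{coord}(3). Hence $x>\frac\delta2(p_1+p_2)$, and so $\psi_3(y)\le\kappa$. By scaling, $\psi_3\le\kappa(\psi_1+\psi_2)$ on $D$. Taking suprema over $\Phi(F(sp_1+tp_2))$ gives
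\[
0\le u(s,t)\le\kappa\bigl(\beta_1(s)+\beta_2(t)\bigr).
\]
Divide by $\beta_1(s)\beta_2(t)$ and let $s=t\to0$ to obtain $a=0$.

Finally, as $s\downarrow0$ with $t$ fixed, $\mu(s,t)$ decreases to $m_{p_3}(tp_2)=0$, so $u(s,t)\to\infty$. Hence $b>0$. In the same way $c>0$.

\medskip\noindent\textbf{Step 2.} \emph{Each $\beta_i$ is a homeomorphism of $(0,\infty)$.}

Fix $s_0>0$. The function $\mu(s_0,\cdot)$ is continuous, and it is nonconstant by \eqref{mean}. So the monotone function $\beta_3$ is continuous at $\mu(s_0,t)$ for some $t$. Then \eqref{mean} shows that $\beta_1$ is continuous at $s_0$.

Next, $\mu(\cdot,t)$ is strictly increasing. Otherwise, being concave and nondecreasing, it would be eventually constant. By \eqref{mean} so would $\beta_1$, which is positive and tends to $0$. Now suppose that $\beta_1$ is constant near $s_0$. Then for every $t$ the function $\beta_3$ is constant near $\mu(s_0,t)$. Hence $u(s_0,\cdot)$ is locally constant, and therefore constant. This contradicts \eqref{mean}.

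So $\beta_1$ is continuous and strictly decreasing, and by symmetry so is $\beta_2$. Putting $s=t$ in \eqref{mean} gives the same for $\beta_3$. Surjectivity follows from the limits at $0$ and $\infty$.

\medskip\noindent\textbf{Step 3.} \emph{There is $k>0$ such that $\beta_i(t)=\beta_i(1)t^{-k}$ for $i=1,2,3$.}

Fix $\lambda>0$ and put $T_i(\xi)=\beta_i(\lambda\beta_i^{-1}(\xi))$. These are increasing homeomorphisms of $(0,\infty)$. By \eqref{mean} and the homogeneity of $\mu$,
\[
T_3(b\xi+c\eta)=b\,T_1(\xi)+c\,T_2(\eta)\qquad(\xi,\eta>0).
\]
Letting $\eta$ or $\xi$ tend to $0$ gives $T_3(b\xi)=bT_1(\xi)$ and $T_3(c\eta)=cT_2(\eta)$. So $T_3$ is additive and increasing, hence linear. It follows that all three $T_i$ are multiplication by the same number $\chi(\lambda)$. That is, $\beta_i(\lambda t)=\chi(\lambda)\beta_i(t)$. The function $\chi$ is multiplicative and strictly decreasing, so $\chi(\lambda)=\lambda^{-k}$ for some $k>0$.

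\medskip\noindent\textbf{Step 4.} \emph{We have $k=1$.}

Put $f(t)=\mu(t,1)$. By \eqref{mean} and Step~3, $f(t)^{-k}=b't^{-k}+c'$ for some $b',c'>0$. Hence $f'(t)=b't^{-k-1}f(t)^{k+1}$.

Apply Lemma~\ref{line} to the pair $\psi_1,\psi_3$ and $g=p_2+p_3$. We have $m_{p_3}(g+tp_1)=1+f(t)$. With $t_0=m_{p_1}(g)$, we obtain constants $A,B$ such that
\[
(1+f(t))^{-k}=A+B(t_0+t)^{-k}\qquad(t>0).
\]
Differentiating gives
\[
b'\Bigl(\frac{f(t)}{t(1+f(t))}\Bigr)^{k+1}=B\,(t_0+t)^{-k-1}.
\]
So $t(1+1/f(t))$ is a constant multiple of $t_0+t$. In other words, $1/f(t)=(b'r^k+c')^{1/k}$ is an affine function of $r=1/t$. Letting $r\to0$ and $r\to\infty$ identifies the coefficients:
\[
(b'r^k+c')^{1/k}=(b')^{1/k}r+(c')^{1/k}.
\]
At the point where $b'r^k=c'$, this says $2^{1/k}=2$. Hence $k=1$.
\end{proof}

\section{Construction of a gauge-reversing bijection}

We keep the notation of Section~\ref{sec3}. Replacing the order unit of $W$, which does not change $D$, we assume that $w=\Phi v$.

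By Lemma~\ref{nbr}, the central pure states of $V$ and $W$ are matched in pairs $(\phi,\psi)$ of neighbours, which we call \emph{central pairs}. For such a pair we normalize $p_\psi(\phi)=1$, so that $m_{p_\psi}=\phi$ on $C$ by \eqref{mp}. Let $N$ be the set of noncentral pure states of $W$, and put
\[
J=\{y\in W:\psi(y)=0\text{ for all }\psi\in N\}.
\]
By Theorem~\ref{homog},
\begin{equation}\label{defect}
\lambda\Phi(\lambda x)-\Phi x\in J\qquad(x\in C,\ \lambda>0).
\end{equation}

If $\phi$ is noncentral, then all its neighbours lie in $N$. So \eqref{mp} and Theorem~\ref{homog}, applied to $\Phi^{-1}$, show that for $y,y'\in D$,
\begin{equation}\label{monoN}
y\le y'\text{ on }N\quad\Longrightarrow\quad\phi(\Phi^{-1}y')\le\phi(\Phi^{-1}y)\text{ for all noncentral }\phi.
\end{equation}

\begin{lemma}\label{min}
Let $y_1,y_2\in W$ satisfy $y_1\le y_2$ on $N$. Then there is an element $y_1\wedge y_2\in W$ whose value at each pure state $\psi$ is $\min\{\psi(y_1),\psi(y_2)\}$.
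\end{lemma}
\begin{proof}
For $a,b\in D$ put $a:b=\Phi(\Phi^{-1}a+\Phi^{-1}b)$. This element lies in $D$ and is at most $a$ and at most $b$. We claim that for each $\varepsilon>0$ there is $\delta>0$ with the following property: if $a\le b$ on $N$, and $\psi$ is a pure state with $\psi(a),\psi(b)\ge\varepsilon$, then $\psi(a:b)\ge\delta$.

Write $x=\Phi^{-1}a$, $x'=\Phi^{-1}b$ and $p=p_\psi$. If $\psi$ is central, then $m_p$ is additive on $C$. If $\psi\in N$, then $x'\le x$ at all neighbours of $\psi$ by \eqref{monoN}, so $m_p(x+x')\le m_p(2x)$. In both cases
\[
m_p(x+x')\le2\max\{m_p(x),m_p(x')\}.
\]
Let $x_\varepsilon=\Phi^{-1}(\frac\varepsilon2w)$. By Proposition~\ref{coord}(2), both $m_p(x)$ and $m_p(x')$ are at most $m_p(x_\varepsilon)$. So $m_p(x+x')<m_p(3x_\varepsilon)$, and a second application gives $\psi(a:b)\ge\psi(\Phi(3x_\varepsilon))$. The claim follows with $\delta=\min_L\Phi(3x_\varepsilon)$.

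Choose $z_0\in W$ with $y_1-z_0,\ y_2-z_0\in D$, and define
\[
z_{n+1}=z_n+\tfrac12\bigl((y_1-z_n):(y_2-z_n)\bigr).
\]
Since $y_i-z_{n+1}\ge\frac12(y_i-z_n)$, the differences $y_i-z_n$ stay in $D$. For a pure state $\psi$ put $d_n(\psi)=\min_i\psi(y_i-z_n)$. These numbers are positive and decrease with $n$, and $d_0$ is bounded. By the claim, $d_{n+1}(\psi)\le d_n(\psi)-\delta/2$ whenever $d_n(\psi)\ge\varepsilon$. Hence $d_n\to0$ uniformly on the pure states. So $(z_n)$ is a Cauchy sequence in $W$, and its limit is the required element.
\end{proof}

\begin{theorem}\label{Theta}
There is a gauge-reversing bijection $\Theta\colon C\to D$ such that, for all $x\in C$,
\begin{equation}\label{Thetadef}
\psi(\Theta x)=\psi(\Phi x)\quad(\psi\in N),\qquad\psi(\Theta x)=1/\phi(x)\quad((\phi,\psi)\text{ a central pair}).
\end{equation}
\end{theorem}
\begin{proof}
If there are no central pairs, take $\Theta=\Phi$. Otherwise, let $Z$ be the closure of the set of central pairs in the compact space $K\times L$. Passing to the limit in Proposition~\ref{coord}(2), we get for $(\rho,\sigma)\in Z$ and $z,z'\in C$ that
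\begin{equation}\label{monoZ}
\rho(z)<\rho(z')\quad\Longrightarrow\quad\sigma(\Phi z)\ge\sigma(\Phi z').
\end{equation}

Regard $y\in W$ as the function $(\rho,\sigma)\mapsto\sigma(y)$ on $Z$. By continuity, the element $y_1\wedge y_2$ of Lemma~\ref{min} is the pointwise minimum on all of $Z$. The map $J\to C(Z)$ is isometric, so it identifies $J$ with a closed vector sublattice of $C(Z)$.

Fix $x\in C$ and define $f\in C(Z)$ by $f(\rho,\sigma)=1/\rho(x)-\sigma(\Phi x)$. We will show that $f\in J$.

\medskip\noindent\textbf{Step 1.} \emph{If $(\rho,\sigma)\in Z$ and $\sigma$ vanishes on $J$, then $f(\rho,\sigma)=0$.}

By \eqref{defect}, $\sigma(\Phi(\lambda v))=1/\lambda$ for all $\lambda>0$. For $0<\lambda<\rho(x)<\lambda'$, \eqref{monoZ} gives $1/\lambda\ge\sigma(\Phi x)\ge1/\lambda'$. Hence $\sigma(\Phi x)=1/\rho(x)$.

\medskip\noindent\textbf{Step 2.} \emph{Let $(\rho_1,\sigma_1),(\rho_2,\sigma_2)\in Z$. If $\sigma_1|_J$ and $\sigma_2|_J$ are nonzero and proportional, then the two points coincide.}

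Write $\sigma_1=\kappa\sigma_2$ on $J$. As $J$ is a lattice, it contains an element $y\ge0$ with $\sigma_2(y)>0$. Then $\sigma_1(y)>0$ as well. For $y'\in D$ and $n\ge1$, the element $(ny)\wedge y'$ exists and lies in $J$. For large $n$ its value at $\sigma_i$ is $\sigma_i(y')$. So $\sigma_1=\kappa\sigma_2$ on $D$. Since both are states, $\sigma_1=\sigma_2=:\sigma$.

Suppose $\rho_1\ne\rho_2$, and choose $z\in C$ with $\rho_1(z)<\rho_2(z)$. If $t>0$ and $t\rho_1(z)<\lambda<t\rho_2(z)$, then \eqref{monoZ}, applied at both points, gives $\sigma(\Phi(\lambda v))=\sigma(\Phi(tz))$. So $\lambda\mapsto\sigma(\Phi(\lambda v))$ is locally constant on $(0,\infty)$, hence constant. But this function is positive and tends to $0$ as $\lambda\to\infty$. This contradiction shows that $\rho_1=\rho_2$.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

By Steps 1 and 2, at any two points of $Z$ the function $f$ agrees with some element of $J$. The lattice form of the Stone--Weierstrass theorem now gives $f\in J$. The element $\Theta x=\Phi x+f\in W$ satisfies \eqref{Thetadef}. Its values at the pure states are bounded below by a positive constant, so $\Theta x\in D$. By \eqref{Thetadef} and Theorem~\ref{homog}, $\Theta$ reverses order and is homogeneous of degree $-1$.

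The same construction for $\Phi^{-1}$ gives an order-reversing map $\Theta'\colon D\to C$. For a central pair $(\phi,\psi)$ we have $\phi(\Theta'\Theta x)=1/\psi(\Theta x)=\phi(x)$. For noncentral $\phi$ we have $\phi(\Theta'\Theta x)=\phi(\Phi^{-1}\Theta x)$. This equals $\phi(x)$ by \eqref{monoN}, because $\Theta x=\Phi x$ on $N$. Thus $\Theta'\Theta$ is the identity, and by symmetry so is $\Theta\Theta'$. Therefore $\Theta$ is a gauge-reversing bijection.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{mainJB}]
Suppose the open cones are order-anti-isomorphic. Theorem~\ref{Theta} provides a gauge-reversing bijection $\Theta\colon V_+^\circ\to W_+^\circ$. By Theorem~\ref{RT}(2) there is a linear order isomorphism $S\colon W\to V$. Then $S\Theta$ and $\Theta S$ are gauge-reversing bijections of $V_+^\circ$ and $W_+^\circ$ respectively. By Theorem~\ref{RT}(1), both spaces have compatible JB-algebra structures. Let $w$ be the given order unit of $W$, and put $a=(Sw)^{-1/2}$. Then $U_aS$ is a unital order isomorphism, hence a Jordan isomorphism.

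For the converse, compose a Jordan isomorphism with inversion.
\end{proof}

For the statements on automatic homogeneity we need to identify the central pure states.

\begin{lemma}\label{char}
In the setting of Section~\ref{sec3}, suppose that $W$ is a JB-algebra with identity $w$. Then every central pure state of $W$ is multiplicative.
\end{lemma}
\begin{proof}
Let $\psi$ be central, with neighbour $\phi$. Then $\psi$ is the only pure state at which $q_\phi$ is positive. Since $q_\phi$ is bounded and affine on $L$, it is norm continuous.

Let $a\in W$. For small $t$ the map $U_{w+ta}$ is an order automorphism, so
\[
\psi_t=\psi\circ U_{w+ta}\big/\psi\bigl((w+ta)^2\bigr)
\]
is a pure state. It tends to $\psi$ in norm as $t\to0$. Hence $q_\phi(\psi_t)>0$, and so $\psi_t=\psi$, for all small $t$. Comparing the coefficients of $t$ in $\psi(U_{w+ta}y)=\psi((w+ta)^2)\psi(y)$ gives $\psi(a\circ y)=\psi(a)\psi(y)$.
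\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (2) follow from Theorem~\ref{mainJB} and Theorem~\ref{Tie}(2).

For (3), let $\Phi$ be an order-anti-automorphism of $M_n(E)_+^\circ$. By Theorem~\ref{mainJB} and Theorem~\ref{Tie}(1), $M_n(E)_{sa}$ is a JB-algebra that contains $M_n(\R)_{sa}$ as a unital subalgebra. For $n\ge2$ this subalgebra is simple and of dimension greater than one, so it has no multiplicative state. By Lemma~\ref{char} there are no central pure states. Theorem~\ref{homog} now shows that $\Phi$ is homogeneous of degree $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}]
(a)$\Rightarrow$(b). Let $I$ be the intersection of the kernels of the pure states of $A$ that are not multiplicative. For invertible $a$, composition with $U_a$ permutes the rays of pure states. It maps each multiplicative state to a multiple of itself, so it also permutes the remaining rays. Hence $U_aI\subset I$. For $b\in A$ and small $t$ we have $U_{1+tb}-U_{1-tb}=4t\,(b\circ\cdot)$, so $I$ is a closed ideal. Every pure state annihilates the associator of any three elements of $I$. So $I$ is associative, and $I=0$ by (a).

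Let $\Phi$ be the inverse of the given map, so that $W=A$ in the setting of Section~\ref{sec3}. By Lemma~\ref{char} and Theorem~\ref{homog}, $\lambda\Phi(\lambda x)-\Phi x\in I=0$. So $\Phi$ and its inverse are homogeneous of degree $-1$.

(b)$\Rightarrow$(c). If $T$ is an order isomorphism, then $x\mapsto T(x^{-1})$ is homogeneous of degree $-1$ by (b). So $T$ is homogeneous of degree $1$, and Theorem~\ref{RT}(3) applies.

(c)$\Rightarrow$(a). Suppose $I$ is a nonzero closed associative ideal, and choose a positive $z\in I$ with $z\neq0$. Define $Tx=\exp((1+z)\circ\log x)$ for $x\in A_+^\circ$.

The algebra $A$ has a separating family of homomorphisms $\pi$ with $\sigma$-weakly dense range in JBW-factors \cite[Sect.~4.6]{HOS}, and such a family determines the order. The $\sigma$-weak closure of $\pi(I)$ is an associative ideal of the factor. So either $\pi(I)=0$ or the factor is $\R$. In the first case $\pi(Tx)=\pi(x)$, and in the second $\pi(Tx)=\pi(x)^{1+\pi(z)}$. Hence $T$ is an order automorphism of $A_+^\circ$, with inverse $x\mapsto\exp((1+z)^{-1}\circ\log x)$. It is not linear, since $T(1)=1$ and $T(2\cdot1)\ne2\cdot1$.
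\end{proof}

We finish with real operator systems at the third matrix level. We will use that every real square matrix is a product of symmetric matrices. This follows from the polar decomposition, since orthogonal matrices are products of reflections.

\begin{example}\label{oct}
Let $E=\Oct$ be the real vector space of octonions, with conjugation as involution. Then $M_3(E)_{sa}$ is the Albert algebra. Let $\Omega$ be its cone of squares. For symmetric $a\in M_3(\R)$ we have $axa=U_ax$, because real scalars associate and commute with all octonions. Hence $a^T\Omega a\subset\Omega$ for every $a\in M_3(\R)$. In analogy with the $k$-minimal operator systems of \cite{Xha}, define
\[
M_n(E)_+=\{x\in M_n(E)_{sa}: a^Txa\in\Omega\text{ for all }a\in M_{n,3}(\R)\}.
\]
These are closed proper cones, they are compatible with conjugation by real rectangular matrices, and $M_3(E)_+=\Omega$.

To see that $I_n$ is an order unit, let $x\in M_n(E)_{sa}$. By compactness there is $\lambda>0$ with $u^Txu\le\lambda I_3$ for all contractions $u\in M_{n,3}(\R)$. Writing $a=u|a|$ gives $a^Txa\le\lambda a^Ta$ for all $a\in M_{n,3}(\R)$. So $x\le\lambda I_n$. The order unit is Archimedean because the cone is closed.

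Thus $E$ is an $8$-dimensional real operator system, and inversion in the Albert algebra is a gauge-reversing bijection of $M_3(E)_+^\circ$. Suppose $E$ were unitally $3$-order isomorphic to a real C*-algebra $A$. We argue as in \cite[Ex.~4.3]{Tie}. Since $A_{sa}=\R1$, the algebra $A$ would be an associative division algebra of dimension $8$, contrary to Frobenius' theorem. So both Theorem~\ref{main}(2) and \cite[Thm.~4.2(1)]{Tie} fail for $\K=\R$ and $m=3$.
\end{example}

\begin{proposition}\label{three}
Let $E$ be a complete real unital operator system such that $M_3(E)_+^\circ$ admits an order-anti-automorphism. Then $E$ is unitally $3$-order isomorphic to a real C*-algebra if and only if the JB-algebra $M_3(E)_{sa}$ has no homomorphism onto the Albert algebra.
\end{proposition}
\begin{proof}
Put $B=M_3(E)_{sa}$, which is a JB-algebra by Theorem~\ref{mainJB}. By \cite[Sect.~9]{ASS}, $B$ has no homomorphism onto the Albert algebra if and only if it is isomorphic to a closed Jordan algebra of self-adjoint operators. This gives necessity.

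Conversely, let $\pi\colon B\to B(H)_{sa}$ be a unital isometric Jordan homomorphism, with $H$ a real Hilbert space. Let $E_{ij}$ be the matrix units of $M_3(\R)$. The operators $\pi(E_{ii})$ and $\pi(E_{ii})\pi(E_{ij}+E_{ji})\pi(E_{jj})$, $i\ne j$, form a system of matrix units in $B(H)$. So we may write $H=H_0^{\oplus3}$ in such a way that $\pi$ is the identity on $M_3(\R)_{sa}$. By Theorem~\ref{Tie}(1),
\begin{equation}\label{equiv}
\pi(a^Txa)=a^T\pi(x)a\qquad(x\in B)
\end{equation}
holds for symmetric $a$, and hence for all $a\in M_3(\R)$.

Write $y[ij]=y\otimes E_{ij}+y^*\otimes E_{ji}$. Taking $a=E_{11}$, $E_{22}$ and $E_{11}+E_{22}$ in \eqref{equiv} shows that $\pi(y[12])=\theta(y)[12]$ for a unital linear map $\theta\colon E\to B(H_0)$. Taking for $a$ the transposition of the first two coordinates shows that $\theta$ is self-adjoint. The elements $a^Ty[12]a$ span $B$, so $\pi=\theta_3$ on $B$.

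Therefore $\theta$ is a unital $3$-order isomorphism onto a closed self-adjoint subspace $A\subset B(H_0)$, and $M_3(A)_{sa}=\pi(B)$ is a Jordan algebra. For $b,c\in A$ we have $2\,b[12]\circ c[23]=(bc)[13]$, so $bc\in A$. Thus $A$ is a real C*-algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} E. M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

\bibitem{AS03} E. M. Alfsen and F. W. Shultz, \emph{Geometry of state spaces of operator algebras}, Birkh\"auser, 2003.

\bibitem{ASS} E. M. Alfsen, F. W. Shultz and E. St{\o}rmer, A Gelfand--Neumark theorem for Jordan algebras, \emph{Adv. Math.} 28 (1978), 11--56.

\bibitem{AD} W. N. Anderson and R. J. Duffin, Series and parallel addition of matrices, \emph{J. Math. Anal. Appl.} 26 (1969), 576--594.

\bibitem{Connes} A. Connes, Caract\'erisation des espaces vectoriels ordonn\'es sous-jacents aux alg\`ebres de von Neumann, \emph{Ann. Inst. Fourier} 24 (1974), 121--155.

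\bibitem{ElK} Y. El Khatiri, Order isomorphisms in C*-algebras, arXiv:2601.14873.

\bibitem{HOS} H. Hanche-Olsen and E. St{\o}rmer, \emph{Jordan operator algebras}, Pitman, 1984.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{vIR} H. van Imhoff and M. Roelands, Order isomorphisms between cones of JB-algebras, arXiv:1904.09278.

\bibitem{LvGvI} B. Lemmens, H. van Imhoff and O. van Gaans, On the linearity of order-isomorphisms, arXiv:1904.06393.

\bibitem{LRvI} B. Lemmens, M. Roelands and H. van Imhoff, An order theoretic characterization of spin factors, arXiv:1609.08304.

\bibitem{LRW} B. Lemmens, M. Roelands and M. Wortel, Infinite dimensional symmetric cones and gauge-reversing maps, arXiv:2504.12487.

\bibitem{Mori} M. Mori, Order isomorphisms of operator intervals in von Neumann algebras, \emph{Integral Equations Operator Theory} 91 (2019).

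\bibitem{NS} W. Noll and J. J. Sch\"affer, Order-isomorphisms in affine spaces, \emph{Ann. Mat. Pura Appl.} 117 (1978).

\bibitem{RT} M. Roelands and S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv:2507.09526.

\bibitem{Sch} J. J. Sch\"affer, Orders, gauge, and distance in faceless linear cones. II: Gauge-preserving bijections are cone-isomorphisms, \emph{Arch. Rational Mech. Anal.} 67 (1978).

\bibitem{Tie} S. Tiersma, An order-theoretic characterization of C*-algebras, arXiv:2604.16904.

\bibitem{Wal18} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, \emph{Geom. Topol.} 22 (2018), 55--104.

\bibitem{Wal20} C. Walsh, Order antimorphisms of finite-dimensional cones, \emph{Selecta Math. (N.S.)} 26 (2020).

\bibitem{WalIso} C. Walsh, Order isomorphisms of complete order-unit spaces, preprint.

\bibitem{Xha} B. Xhabli, The super operator system structures and their applications in quantum entanglement theory, \emph{J. Funct. Anal.} 262 (2012).

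\end{thebibliography}

\end{document}
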